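\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The Calabi conjecture and algebraic Morse inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a nef class and $P$ an ample rational class on a projective variety of dimension $n$, in any characteristic. We prove that if $n(H^{n-1}.P)<s(H^{n})$ for an integer $s\le n$, then $H-P$ is big on very general complete intersections of fewer than $s$ divisors proportional to $P$, with a sharp estimate of the volumes. The case $s=1$ is the Demailly--Siu inequality. It follows that the infimum of $n(H^{n-1}.P)/(H^{n})$, over all birational ways of bounding a given class from below by a difference $H-P$ of nef classes, is an \textit{integer}. We deduce a sharp Bochner type inequality for twisted holomorphic forms, which uses no metric and assumes \textit{nothing} on the canonical divisor.
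\end{abstract}

\maketitle

\section{Introduction}

Our ground field is algebraically closed and uncountable. Its characteristic is arbitrary in section 2, and it is $\mathbb{C}$ in section 3. Varieties are integral and projective, and $\dim(X)=n\geq 1$. A \textit{class} is a numerical class of $\mathbb{R}$-Cartier divisors, and $D\geq D'$ means that $D-D'$ is pseudo-effective. A \textit{model} of $X$ is a variety with a birational morphism to $X$. A class and its pullback to a model are written with the same letter.

The Calabi conjecture is useful in algebraic geometry because it turns an inequality between intersection numbers into an inequality at each point. Odaka \cite{Oda12} showed that one of its consequences, the K-stability of Calabi--Yau and canonically polarized varieties, can be obtained from intersection theory alone, and in greater generality. Here we take up the same problem for another group of consequences, those which come from the Bochner technique.

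At a point, the relevant linear algebra is simple. If $\alpha,\beta$ are positive Hermitian forms with $\tr_{\alpha}\beta<s$, then $\alpha-\beta$ is positive on a subspace of codimension $s-1$. For nef classes $H$ and $P$ with $H$ big, the average of such a trace is
\[
\tr_{H}P:=\frac{n\,(H^{n-1}.P)}{(H^{n})}.
\]
For $s=1$ the global counterpart is the algebraic Morse inequality
\begin{equation}\label{siu}
\vol(H-P)\geq (H^{n})-n(H^{n-1}.P)
\end{equation}
(\cite{Dem85}, \cite{Siu93}, \cite{Tra95}, cf.\ \cite[Theorem 2.2.15]{Laz04}). For $s\geq 2$, the subspaces supplied by a metric have no reason to be tangent to algebraic subvarieties. Our main result says that suitable subvarieties exist nevertheless.

\begin{Thm}[=Theorem \ref{morse} and \ref{index}]\label{main}
{\rm (i)}
Let $H$ be a nef class and $A$ a very ample divisor on $X$, and put $P=\tau A$ with $\tau>0$. Let $X_{j}$ be the intersection of $j$ very general members of $|A|$. Then for each integer $s$ with $1\leq s\leq n$,
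\[
\sum_{j=0}^{s-1}(s-j)\binom{n}{j}\tau^{j}\vol\bigl((H-P)|_{X_{j}}\bigr)\ \geq\ s(H^{n})-n(H^{n-1}.P).
\]

{\rm (ii)}
Let $L$ be an arbitrary class on $X$. Consider all nef classes $H,P$ on models of $X$ such that $H$ is big and $L\geq H-P$. Then $\inf\tr_{H}P$ is an integer. It is the least $q$ such that $L$ is big on the very general fibre of a surjective morphism from a model of $X$ to $\PP^{q}$.
\end{Thm}

The sections counted in {\rm (i)} usually do not come from $X$, where $H-P$ need not be pseudo-effective. The only input is the pair of numbers $(H^{n})$ and $(H^{n-1}.P)$. In contrast, the existence of K\"ahler forms with pointwise small trace requires an inequality on every subvariety (cf.\ \cite{Che21}).

The differential geometric background of our application is the following consequence of the theorems of Aubin and Yau \cite{Aub76}, \cite{Yau78}.

\begin{Fac}[\cite{Tsu88}, \cite{Eno88}]\label{enoki}
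Let $X$ be a complex projective manifold with $K_{X}$ ample. Then $\Omega^{1}_{X}$ is slope semistable with respect to $K_{X}$. Hence every line bundle $L\subset\Omega^{r}_{X}$ satisfies $(L.K_{X}^{n-1})\leq\frac{r}{n}(K_{X}^{n})$.
\end{Fac}

Theorem \ref{main} gives the same constant $r/n$ algebraically, for polarizations which may be unrelated to $K_{X}$.

\begin{Cor}[cf.\ Theorem \ref{bochner}]\label{i.bochner}
Let $X$ be a complex projective manifold, $\Delta$ a reduced simple normal crossing divisor, and $L\subset\Omega^{r}_{X}(\log\Delta)$ a line bundle, where $r<n$. If both $H$ and $H-L$ are nef, then
\[
(L.H^{n-1})\leq\frac{r}{n}(H^{n}).
\]
\end{Cor}

In particular we get a proof of Fact \ref{enoki} without metrics when $\Omega^{1}_{X}$ is nef, or when every pseudo-effective class on $X$ is nef (Corollary \ref{semistable}). We stress that we do \textit{not} obtain such a proof in general. The nefness of $H-L$ is essential to our method (Example \ref{examples} {\rm (iii)}), so an algebraic proof of Fact \ref{enoki} for all canonically polarized manifolds is beyond this paper.

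We indicate the closest earlier work. The Morse inequalities in higher degree of Demailly and Angelini \cite{Dem85}, \cite{Ang96} bound cohomology groups on $X$, and do not produce subvarieties. K\"uronya \cite{Kur13} goes from positivity on complete intersections to vanishing of cohomology. Popovici \cite{Pop16} proved the bigness criterion contained in \eqref{siu} for K\"ahler classes by means of Yau's theorem. The related reverse Khovanskii--Teissier inequalities were proved algebraically by Jiang and Li \cite{JL23}. Our main tool is the differentiability of the volume \cite{BFJ09}, \cite{Cut15}. The way we use it, lowering $H$ by a multiple of $P$ each time we cut by $P$, was suggested by the barrier method for the roots of derivatives of real-rooted polynomials \cite{BSS12}, \cite{MSS22}.

\section{Morse inequalities and the index of a class}

We begin with the two properties of the volume function that we need.

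\begin{Fac}[{\cite[Theorem A]{BFJ09}}; \cite{Cut15} in arbitrary characteristic]\label{diff}
Let $D$ be a big class and $P$ a nef class on $X$. Let $G$ run through the nef classes on models of $X$ with $G\leq D$.

{\rm (i)} $($Fujita approximation$)$ We have $\vol(D)=\sup_{G}(G^{n})$.

{\rm (ii)} The volume is of class $C^{1}$ on the big cone, and
\[
\frac{d}{dt}\Big|_{t=0}\vol(D+tP)=n\sup_{G}(G^{n-1}.P).
\]
\end{Fac}

Very ampleness is lost when we pass to a model, so we work with a slightly wider notion.

\begin{Def}
A \textit{birational system} on $X$ is a base point free linear system $\Lambda\subset|A|$ whose morphism $\varphi\colon X\to\PP^{N}$ is birational onto its image. For $0\leq j<n$, let $X_{j}\subset X$ be the strict transform of the section of $\varphi(X)$ by a very general linear subspace of codimension $j$. For a class $L$ on $X$, we put
\[
\vol_{j}(L):=\vol(L|_{X_{j}}).
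\]
\end{Def}

\noindent
By Bertini's theorem applied to $\varphi(X)\subset\PP^{N}$, the linear section is irreducible and generically reduced, in any characteristic. So $X_{j}$ is a variety of dimension $n-j$. As $\Lambda$ has no base points, the intersection of $j$ general members has no component in the exceptional locus of $\varphi$. Hence the cycle $X_{j}$ represents $A^{j}$.

The number $\vol_{j}(L)$ is well defined. For a Cartier divisor $L$, each $h^{0}(X_{j},mL)$ is constant on a dense open subset of the Grassmannian. There are only countably many rational classes, and the case of real classes follows from the continuity of the volume.

\begin{Lem}\label{basic}
Let $\Lambda\subset|A|$ be a birational system on $X$.

{\rm (i)} Its pullback to a model is a birational system, and $\vol_{j}(L)$ can be computed there.

{\rm (ii)} Its restriction to $X_{i}$ is a birational system, and $\vol_{j}(L|_{X_{i}})=\vol_{i+j}(L)$ for $i+j<n$.

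{\rm (iii)} If $L'\leq L$, then $\vol_{j}(L')\leq\vol_{j}(L)$.
\end{Lem}

\begin{proof}
Part {\rm (i)} is the birational invariance of the volume. Part {\rm (ii)} holds because a very general subspace of a very general linear subspace is very general. For {\rm (iii)}, write $L-L'$ as the limit of a sequence of effective divisors. A very general $X_{j}$ lies in none of their supports, so $(L-L')|_{X_{j}}$ is pseudo-effective.
\end{proof}

Here is the first half of the main theorem.

\begin{Thm}\label{morse}
Let $\Lambda\subset|A|$ be a birational system on $X$, let $H$ be a nef class, and let $\tau>0$. For each integer $s$ with $1\leq s\leq n$,
\begin{equation}\label{eq:morse}
s(H^{n})-n\tau(H^{n-1}.A)\ \leq\ \sum_{j=0}^{s-1}(s-j)\binom{n}{j}\tau^{j}\vol_{j}(H-\tau A).
\end{equation}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{morse}]
We argue by induction on $s$, for all varieties of dimension at least $s$ simultaneously. If $H$ is not big, the left hand side is at most $0$. So we assume that $H$ is big. Put
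\[
L:=H-\tau A,\qquad t_{0}:=\inf\{t\geq 0\mid L+tA\text{ is big}\}.
\]
Then $0\leq t_{0}<\tau$, and $L+tA$ is big for every $t>t_{0}$. On this range we consider the functions
\[
v(t):=\vol(L+tA),\qquad w(t):=v'(t),\qquad u(t):=s\,v(t)-t\,w(t).
\]
By Fact \ref{diff} {\rm (ii)} they are continuous, and $w\geq 0$. For $t\geq\tau$ the class $L+tA$ is nef, so $v(t)=((L+tA)^{n})$. Therefore $u(\tau)$ is the left hand side of \eqref{eq:morse}. We also put
\[
R(t):=\sum_{i=0}^{s-2}(s-1-i)\binom{n-1}{i}t^{i}\vol_{i+1}(L),
\]
which is $0$ if $s=1$. The induction hypothesis enters through the following estimate.

\begin{Lem}\label{growth}
For $t>t_{0}$ and $\delta>0$,
\[
w(t+\delta)\ \geq\ w(t)+\frac{\delta}{t}\bigl\{(s-1)w(t)-nR(t)\bigr\}.
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $G$ be a nef class on a model $Y$ with $G\leq L+tA$. Then $G+\delta A$ is nef and $G+\delta A\leq L+(t+\delta)A$. By Fact \ref{diff} {\rm (ii)},
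\begin{equation}\label{step1}
w(t+\delta)\geq n\bigl((G+\delta A)^{n-1}.A\bigr).
\end{equation}
If $s=1$, we bound the right hand side from below by $n(G^{n-1}.A)$ and take the supremum over $G$. This gives $w(t+\delta)\geq w(t)$, as required.

Suppose that $s\geq 2$, so that $n\geq 2$. All mixed intersection numbers of $G$ and $A$ are nonnegative, so \eqref{step1} gives
\begin{equation}\label{step2}
w(t+\delta)\geq n(G^{n-1}.A)+n(n-1)\delta\,(G^{n-2}.A^{2}).
\end{equation}
Having fixed $Y$ and $G$, we choose a very general member $Y_{1}$ of $\Lambda$ on $Y$. We apply the induction hypothesis to the variety $Y_{1}$, the nef class $G|_{Y_{1}}$, and the numbers $t$ and $s-1$. By Lemma \ref{basic} {\rm (ii)}, it reads
\begin{multline*}
(s-1)(G^{n-1}.A)-(n-1)t\,(G^{n-2}.A^{2})\\
\leq\sum_{i=0}^{s-2}(s-1-i)\binom{n-1}{i}t^{i}\vol_{i+1}(G-tA).
\end{multline*}
Since $G-tA\leq L$, the last sum is at most $R(t)$ by Lemma \ref{basic} {\rm (i)} and {\rm (iii)}. This bound is independent of $Y$ and $G$. Inserting the resulting lower bound for $(G^{n-2}.A^{2})$ in \eqref{step2}, we get
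\[
w(t+\delta)\geq\Bigl(1+\frac{(s-1)\delta}{t}\Bigr)\,n(G^{n-1}.A)-\frac{\delta}{t}\,nR(t).
\]
The supremum of $n(G^{n-1}.A)$ over all $G$ is $w(t)$, and the lemma follows.
\end{proof}

By Lemma \ref{growth}, the upper right derivative of $u$ satisfies
\[
\limsup_{\delta\downarrow 0}\frac{u(t+\delta)-u(t)}{\delta}
=(s-1)w(t)-t\liminf_{\delta\downarrow 0}\frac{w(t+\delta)-w(t)}{\delta}\leq nR(t).
\]
A continuous function whose upper right derivative is everywhere nonpositive is nonincreasing. Hence for $t_{0}<t<\tau$,
\[
u(\tau)\leq u(t)+n\int_{t}^{\tau}R(x)\,dx\leq s\,v(t)+n\int_{0}^{\tau}R(x)\,dx.
\]
As $t\downarrow t_{0}$, the value $v(t)$ tends to $\vol(L)$ if $t_{0}=0$, and to $0$ otherwise. Using $\frac{n}{i+1}\binom{n-1}{i}=\binom{n}{i+1}$, we conclude that
\[
u(\tau)\leq s\vol(L)+\sum_{i=0}^{s-2}(s-1-i)\binom{n}{i+1}\tau^{i+1}\vol_{i+1}(L).
\]
This is \eqref{eq:morse}.
\end{proof}

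\begin{Rem}\label{sharp}
Suppose that $L=H-P$ is itself nef, where $P=\tau A$. The binomial expansion gives
\[
s(H^{n})-n(H^{n-1}.P)=\sum_{j=0}^{n}(s-j)\binom{n}{j}(L^{n-j}.P^{j}),
\]
and the right hand side of \eqref{eq:morse} consists of the terms with $j<s$. Now fix $j<s$, take $X=\PP^{j}\times\PP^{n-j}$ and $L=\cO(0,1)$, and let $P$ tend to $\cO(1,0)$ through ample rational classes. Only the $j$-th term survives. So none of the coefficients on the right hand side of \eqref{eq:morse} can be lowered.
\end{Rem}

We turn to the second half of the main theorem.

\begin{Def}
The \textit{index} $q(L)$ of a class $L$ on $X$ is the least integer $q\geq 0$ with the following property. There are a model $Y$ and a surjective morphism $f\colon Y\to\PP^{q}$ such that $L+t f^{*}\cO(1)$ is big for $t\gg 0$.
\end{Def}

\noindent
Clearly $q(L)\leq n$, and $q(L)=0$ means that $L$ is big. The condition says that $L$ is $f$-big, that is, big on the very general fibre of $f$ (any class on a point counts as big). We check the instance of this standard equivalence that we use.

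\begin{Lem}\label{fibre}
If $\vol_{j}(L)>0$ for some birational system $\Lambda$ on a model of $X$, then $q(L)\leq j$.
\end{Lem}

\begin{proof}
The case $j=0$ is trivial. After subtracting a small ample class, we may assume that $L$ is rational. A very general subsystem of $\Lambda$ of projective dimension $j$ defines a dominant rational map to $\PP^{j}$. Let $f\colon Y\to\PP^{j}$ be its graph. The very general fibre of $f$ is birational to a very general intersection of $j$ members of $\Lambda$. So $L$ is big on it, and hence on the generic fibre.

Let $B$ be an ample divisor on $Y$. By Kodaira's lemma on the generic fibre, $f_{*}\cO_{Y}(mL-B)\neq 0$ for some $m>0$. Then $mL-B+kf^{*}\cO(1)$ has a nonzero section for $k\gg 0$, and so $L+\frac{k}{m}f^{*}\cO(1)$ is big.
\end{proof}

\begin{Thm}\label{index}
For every class $L$ on $X$,
\[
q(L)=\inf\ \frac{n(H^{n-1}.P)}{(H^{n})},
\]
where $H$ and $P$ run through the nef classes on models of $X$ with $H$ big and $L\geq H-P$.
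\end{Thm}

\begin{proof}[Proof of Theorem \ref{index}]
Put $q=q(L)$. Suppose that $\tr_{H}P<q$ for such a pair $H,P$ on a model $Y$. Then $1\leq q\leq n$. Adding a small ample class to $P$ preserves both $\tr_{H}P<q$ and $L\geq H-P$. So we may assume that $P=\tau A$ with $A$ very ample on $Y$. The left hand side of \eqref{eq:morse} for $s=q$ is then positive. Hence
\[
\vol_{j}(L)\geq\vol_{j}(H-P)>0
\]
for some $j<q$, which contradicts Lemma \ref{fibre}. Thus the infimum is at least $q$.

For the converse, take $f\colon Y\to\PP^{q}$ as in the definition of the index. Put $h=f^{*}\cO(1)$ and $v(t)=\vol(L+th)$, so that $v(t)>0$ for large $t$. Choose an ample class $B\geq L$ on $Y$. Since $h^{q+1}=0$,
\[
v(t)\leq((B+th)^{n})=O(t^{q})\qquad(t\to\infty).
\]
Let $\epsilon>0$. If $tv'(t)\geq(q+\epsilon)v(t)$ held for all large $t$, then $v$ would grow at least like $t^{q+\epsilon}$. So we can fix $t>0$ with $L+th$ big and $tv'(t)<(q+\epsilon)v(t)$. By Fact \ref{diff} {\rm (i)}, there is a nef class $H\leq L+th$ on a model with $tv'(t)<(q+\epsilon)(H^{n})$. Put $P=th$. By Fact \ref{diff} {\rm (ii)} we have $n(H^{n-1}.P)\leq tv'(t)$, and therefore $\tr_{H}P<q+\epsilon$.
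\end{proof}

The higher mixed intersection numbers are controlled as well. They behave as if $P$ had $q(L)$ eigenvalues at least $1$ with respect to $H$.

\begin{Cor}\label{mixed}
Suppose that $q(L)\geq s$. Let $H,P$ be nef classes on a model $Y$ of $X$ with $L\geq H-P$. Then
\[
\binom{n}{j}(H^{n-j}.P^{j})\ \geq\ \binom{s}{j}(H^{n})\qquad(0\leq j\leq s).
\]
\end{Cor}

\begin{proof}
By continuity we may again assume that $P=\tau A$ with $A$ very ample on $Y$. By Lemmas \ref{basic} {\rm (iii)} and \ref{fibre}, we have $\vol_{i}(H-P)=0$ for all $i<s$. For $j<s$, apply Theorem \ref{morse} on $Y_{j}$ with the integer $s-j$. Its right hand side vanishes by Lemma \ref{basic} {\rm (ii)}, and we obtain
\[
(n-j)(H^{n-j-1}.P^{j+1})\geq(s-j)(H^{n-j}.P^{j}).
\]
The assertion follows by induction on $j$.
\end{proof}

\section{Twisted forms and canonically polarized manifolds}

From now on the ground field is $\mathbb{C}$, the variety $X$ is smooth, and $\Delta$ is a reduced simple normal crossing divisor on $X$, possibly zero. Hodge theory enters only through the Bogomolov--Sommese vanishing theorem.

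\begin{Fac}[cf.\ {\cite[Corollary 6.9]{EV92}}]\label{BS}
If a line bundle $L$ admits a nonzero map to $\Omega^{r}_{X}(\log\Delta)$, then its Iitaka dimension is at most $r$.
\end{Fac}

This says nothing when no multiple of $L$ has a section. Section 2 converts it into numerical inequalities which hold for every such $L$.

\begin{Thm}\label{bochner}
Let $L$ be a line bundle with a nonzero map $\sigma\colon L\to\Omega^{r}_{X}(\log\Delta)$, where $0\leq r<n$. Then $q(L)\geq n-r$. Consequently, any nef classes $H,P$ on a model of $X$ with $L\geq H-P$ satisfy
\[
\binom{n}{j}(H^{n-j}.P^{j})\ \geq\ \binom{n-r}{j}(H^{n})\qquad(0\leq j\leq n-r).
\]
\end{Thm}

\noindent
Corollary \ref{i.bochner} is the case $P=H-L$ and $j=1$.

\begin{proof}[Proof of Theorem \ref{bochner}]
Let $\Lambda$ be a birational system on a model $Y$, and let $j<n-r$. We claim that $\vol_{j}(L)=0$.

By Lemma \ref{basic} {\rm (i)}, we may assume that $Y$ is smooth and that the reduced preimage $\Delta_{Y}$ of $\Delta$ has simple normal crossings. Then $\sigma$ pulls back to a nonzero map $L\to\Omega^{r}_{Y}(\log\Delta_{Y})$. By Bertini's theorem, $Y_{j}$ is smooth and transversal to all strata of $\Delta_{Y}$. So $\sigma$ induces a map
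\[
L|_{Y_{j}}\longrightarrow\Omega^{r}_{Y_{j}}(\log\Delta_{Y}|_{Y_{j}}).
\]
The morphism defined by $\Lambda$ is an immersion at a general point $y\in Y$. Therefore $j$ general members of $\Lambda$ through $y$ cut out a general subspace of $T_{y}Y$ of dimension $n-j>r$. A nonzero $r$-form does not vanish on such a subspace, so the induced map is nonzero. By Fact \ref{BS}, the Iitaka dimension of $L|_{Y_{j}}$ is at most $r<\dim Y_{j}$. This proves the claim.

Now let $H$ be nef and big, and let $P$ be ample and rational, on a model with $L\geq H-P$. By the claim and Lemma \ref{basic} {\rm (iii)}, the right hand side of \eqref{eq:morse} vanishes for $s=n-r$. Hence $\tr_{H}P\geq n-r$. By continuity the same holds for nef $P$. Theorem \ref{index} gives $q(L)\geq n-r$, and Corollary \ref{mixed} gives the inequalities.
\end{proof}

The conclusions of the next corollary are known, even without the extra assumptions, by way of K\"ahler--Einstein metrics (Fact \ref{enoki}, and \cite{Gue16} for pairs). We record it because the proof uses no Monge--Amp\`ere equation.

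\begin{Cor}\label{semistable}
Suppose that $H=K_{X}+\Delta$ is nef and big. Then $\Omega^{1}_{X}(\log\Delta)$ is slope semistable with respect to $H$ in each of the following cases.

{\rm (i)} The vector bundle $\Omega^{1}_{X}(\log\Delta)$ is nef.

{\rm (ii)} $\Delta=0$ and every pseudo-effective class on $X$ is nef.
\end{Cor}

\begin{proof}
Let $Q$ be a torsion free quotient of $\Omega^{1}_{X}(\log\Delta)$ of rank $s$, with $0<s<n$. We have to show that $n(c_{1}(Q).H^{n-1})\geq s(H^{n})$.

{\rm (i)} Take a log resolution $\pi\colon Y\to X$ on which the rational section of the Grassmann bundle defined by $Q$ becomes a morphism. We obtain a locally free quotient $Q'$ of $\pi^{*}\Omega^{1}_{X}(\log\Delta)$. The class $P=c_{1}(Q')$ is nef, and $\pi_{*}P=c_{1}(Q)$. The determinant of the kernel has class $H-P$ and maps nontrivially to $\Omega^{n-s}_{Y}(\log\Delta_{Y})$. The inequality follows from Theorem \ref{bochner} on $Y$ and the projection formula.

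{\rm (ii)} When $K_{X}$ is pseudo-effective, so is the determinant of every torsion free quotient of $\Omega^{1}_{X}$, by Campana and P\u{a}un \cite{CP19}. Hence $P=c_{1}(Q)$ is nef. We apply Theorem \ref{bochner} to the determinant of the kernel of $\Omega^{1}_{X}\to Q$.
\end{proof}

\begin{Rem}
Let $\Delta=0$ and let $K_{X}$ be ample. The semistability of $\Omega^{1}_{X}$ implies that of Simpson's Higgs bundle $\Omega^{1}_{X}\oplus\cO_{X}$. Bogomolov's inequality for semistable Higgs sheaves has an algebraic proof, due to Langer \cite{Lan15}. So in the two cases above, the Miyaoka--Yau inequality
\[
\bigl(2(n+1)c_{2}(X)-nc_{1}(X)^{2}\bigr).K_{X}^{n-2}\geq 0
\]
is obtained without the Calabi conjecture.
\end{Rem}

We close with examples which show the range of the results.

\begin{Ex}\label{examples}
{\rm (i)} Theorem \ref{bochner} is optimal for all $n$, $r$ and $j$. Let $X=C_{1}\times\cdots\times C_{n}$ be a product of curves of genus at least two, and let $K_{i}$ be the pullback of $K_{C_{i}}$. Put $L=K_{1}+\cdots+K_{r}\subset\Omega^{r}_{X}$, $H=K_{X}$ and $P=H-L$. Since $K_{i}^{2}=0$, we have $((H+tP)^{n})=(1+t)^{n-r}(H^{n})$. So all the inequalities are equalities.

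{\rm (ii)} The sections produced by Theorem \ref{morse} need not extend to $X$. Let $X=\PP^{1}\times\PP^{n-1}$ with $n\geq 2$, and take $P=\cO(3,1)$ and $H=\cO(2,d+1)$ with $d\geq 2n-2$. Then
\[
\tr_{H}P=\frac{3}{2}+\frac{n-1}{d+1}<2,
\]
while $H-P=\cO(-1,d)$ is not pseudo-effective. By Theorem \ref{morse} with $s=2$, it is big on a very general member of $|mP|$, for every $m\geq 1$.

{\rm (iii)} In Theorem \ref{index}, one cannot replace ``nef'' by ``effective'' for $P$. Let $X$ be the blow up of $\PP^{2}$ at a point, with exceptional curve $E$, and let $\ell$ be the pullback of a line. Put $H=d\ell-E$ and $P=(d-1)E$ with $d\geq 2$. Then $2(H.P)/(H^{2})=2/(d+1)<1$, but $H-P=d(\ell-E)$ is not big. This is why the pseudo-effectivity of $c_{1}(Q)$ alone does not suffice in Corollary \ref{semistable}.
\end{Ex}

\begin{thebibliography}{MSS22}

\bibitem[Ang96]{Ang96} F.~Angelini, \textit{An algebraic version of Demailly's asymptotic Morse inequalities}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{124} (1996).

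\bibitem[Aub76]{Aub76} T.~Aubin, \textit{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, C.~R.\ Acad.\ Sci.\ Paris \textbf{283} (1976).

\bibitem[BSS12]{BSS12} J.~Batson, D.~Spielman, N.~Srivastava, \textit{Twice-Ramanujan sparsifiers}, SIAM J.\ Comput.\ \textbf{41} (2012).

\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre, M.~Jonsson, \textit{Differentiability of volumes of divisors and a problem of Teissier}, J.\ Algebraic Geom.\ \textbf{18} (2009).

\bibitem[CP19]{CP19} F.~Campana, M.~P\u{a}un, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ.\ Math.\ IH\'ES \textbf{129} (2019).

\bibitem[Che21]{Che21} G.~Chen, \textit{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent.\ Math.\ \textbf{225} (2021).

\bibitem[Cut15]{Cut15} S.~D.~Cutkosky, \textit{Teissier's problem on inequalities of nef divisors}, J.\ Algebra Appl.\ \textbf{14} (2015).

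\bibitem[Dem85]{Dem85} J.-P.~Demailly, \textit{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann.\ Inst.\ Fourier \textbf{35} (1985).

\bibitem[Eno88]{Eno88} I.~Enoki, \textit{Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, in: Geometry and analysis on manifolds, Lecture Notes in Math.\ \textbf{1339}, Springer (1988).

\bibitem[EV92]{EV92} H.~Esnault, E.~Viehweg, \textit{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser (1992).

\bibitem[Gue16]{Gue16} H.~Guenancia, \textit{Semistability of the tangent sheaf of singular varieties}, Algebr.\ Geom.\ \textbf{3} (2016).

\bibitem[JL23]{JL23} C.~Jiang, Z.~Li, \textit{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math.\ Z.\ \textbf{305} (2023).

\bibitem[K\"ur13]{Kur13} A.~K\"uronya, \textit{Positivity on subvarieties and vanishing of higher cohomology}, Ann.\ Inst.\ Fourier \textbf{63} (2013).

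\bibitem[Lan15]{Lan15} A.~Langer, \textit{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent.\ Math.\ \textbf{199} (2015).

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer (2004).

\bibitem[MSS22]{MSS22} A.~Marcus, D.~Spielman, N.~Srivastava, \textit{Interlacing families III: sharper restricted invertibility estimates}, Israel J.\ Math.\ \textbf{247} (2022).

\bibitem[Oda12]{Oda12} Y.~Odaka, \textit{The Calabi conjecture and K-stability}, Int.\ Math.\ Res.\ Not.\ (2012).

\bibitem[Pop16]{Pop16} D.~Popovici, \textit{Sufficient bigness criterion for differences of two nef classes}, Math.\ Ann.\ \textbf{364} (2016).

\bibitem[Siu93]{Siu93} Y.-T.~Siu, \textit{An effective Matsusaka big theorem}, Ann.\ Inst.\ Fourier \textbf{43} (1993).

\bibitem[Tra95]{Tra95} S.~Trapani, \textit{Numerical criteria for the positivity of the difference of ample divisors}, Math.\ Z.\ \textbf{219} (1995).

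\bibitem[Tsu88]{Tsu88} H.~Tsuji, \textit{Stability of tangent bundles of minimal algebraic varieties}, Topology \textbf{27} (1988).

\bibitem[Yau78]{Yau78} S.-T.~Yau, \textit{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm.\ Pure Appl.\ Math.\ \textbf{31} (1978).

\end{thebibliography}

\end{document}
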